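\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\DeclareMathOperator{\disc}{disc}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\HH}{\tilde H}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\bd}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\htau}{\hat\tau}

\begin{document}
\title{A short proof of the weighted cellular matrix-tree theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C05, 05C50, 05E45}
\keywords{matrix-tree theorem, Laplacian, Gram determinant, complete colorful complex, hypercube}

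\begin{abstract}
We derive the weighted cellular matrix-tree theorem of Aalipour, Duval, Kook, Lee and Martin, including its torsion factor, from the determinant of one $2\times2$ block matrix. We also reprove their weighted tree counts for complete colorful complexes and hypercubes in every dimension. These follow from Gram--Schmidt orthogonalization, with no Laplacian spectra and no induction on dimension.
\end{abstract}
\maketitle

\section{Introduction}

Kirchhoff's theorem says that the nonzero Laplacian eigenvalues of a connected graph multiply to the number of spanning trees times the number of vertices. Work of Bolker~\cite{Bolker}, Kalai~\cite{Kalai} and Adin~\cite{Adin} led to an analogue for cell complexes, in which the two factors count trees of consecutive dimensions; the subject is surveyed in~\cite{Survey}. Give each cell $\sigma$ of a finite CW complex $\Delta$ an indeterminate weight $X_\sigma$. The \emph{weighted tree count} is
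\[
\htau_k(\Delta)=\sum_{\Upsilon}\abs{\HH_{k-1}(\Upsilon;\Zz)}^2\prod_{\sigma\in\Upsilon_k}X_\sigma,
\]
where $\Upsilon$ runs over the $k$-trees of $\Delta$ (Definition~\ref{def:tree}) and $\Upsilon_k$ is its set of $k$-cells.

Write $\bd_k$ for the $k$-th boundary matrix and $M^*$ for the transpose of a matrix $M$. Put $D_k=\operatorname{diag}(X_\sigma^{1/2}:\sigma\in\Delta_k)$ and $X_{(k)}=\prod_{\sigma\in\Delta_k}X_\sigma$. The \emph{weighted up-down Laplacian} is
\[
\hat L_{k-1}=D_{k-1}^{-1}\,\bd_k\,D_k^2\,\bd_k^*\,D_{k-1}^{-1},
\]
and $\hat\pi_k(\Delta)$ denotes the product of its nonzero eigenvalues. Our subject is the main formula of Aalipour, Duval, Kook, Lee and Martin.

\begin{theorem}[{\cite[Theorem~1.1]{ADKLM}}]\label{thm:main}
Let $\Delta$ be a finite cell complex of dimension $d$ with $\HH_i(\Delta;\Qq)=0$ for $i<d$. Then, for $0\le k\le d$,
\[
\hat\pi_k(\Delta)=\frac{\htau_k(\Delta)\,\htau_{k-1}(\Delta)}{\abs{\HH_{k-2}(\Delta;\Zz)}^2\,X_{(k-1)}}.
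\]
\end{theorem}

The usual proof, which goes back to Adin, expands $\hat\pi_k$ as a double sum of squared minors of $\bd_k$; see \cite{DKM1,DKM2,Lyons,MMRW}. One then shows that the nonzero minors correspond to pairs consisting of a $k$-tree and the complement of a $(k-1)$-tree, and evaluates each minor as a ratio of orders of homology groups. In \cite{ADKLM} these two steps are quoted from \cite[Propositions~2.6 and~2.7]{DKM2}, where they rest on the long exact sequence of a pair. Catanzaro, Chernyak and Klein~\cite{CCK} reach a related formula, involving the covolume of the boundary lattice, through a projection formula and a low-temperature limit. Covolumes of cycle and boundary lattices are expanded combinatorially by Cappell and Miller~\cite{CM}, and the duality between trees and their complements is treated by Piquerez~\cite{Piq}.

The proof in Section~\ref{sec:main} needs no pairs of trees, no complements or duality, and no relative homology. It starts from the known expression for $\htau_k$ as a Gram determinant, which is one application of the Binet--Cauchy formula. We multiply $\hat L_{k-1}+tI$ on the left by a suitable matrix and on the right by its transpose. The Gram matrices for $\htau_k$ and $\htau_{k-1}$ then appear together in the diagonal blocks, and the squared determinant of the multiplier is the denominator in the theorem.

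The same Gram determinant shortens the two applications in \cite{ADKLM}. Let $V_1,\dots,V_r$ be disjoint sets of positive sizes $n_1,\dots,n_r$. The faces of the \emph{complete colorful complex} $\Delta_{n_1,\dots,n_r}$ are the subsets of $\bigcup_q V_q$ meeting each $V_q$ at most once. Set $X_\sigma=\prod_{v\in\sigma}X_v$, $S_q=\sum_{v\in V_q}X_v$ and $P_q=\prod_{v\in V_q}X_v$.

\begin{theorem}[{\cite[Theorem~1.2]{ADKLM}}]\label{thm:color}
For $0\le k\le r-1$,
\[
\htau_k(\Delta_{n_1,\dots,n_r})=\prod_{q=1}^rP_q^{E_{k,q}}
\prod_{\substack{J\subseteq[r]\\ \abs J\le k}}\Big(\sum_{q\notin J}S_q\Big)^{\binom{r-2-\abs J}{k-\abs J}\prod_{t\in J}(n_t-1)},
\]
where
\[
E_{k,q}=\sum_{\substack{J\subseteq[r]\sm q\\ \abs J\le k-1}}(-1)^{k-1-\abs J}\prod_{t\in J}n_t.
\]
\end{theorem}

A cell of the \emph{hypercube} $Q_n=[0,1]^n$ is a product of $n$ factors. Give the $i$-th factor weight $q_i$, $y_i$ or $z_i$ according as it is $[0,1]$, $\{0\}$ or $\{1\}$, and multiply these to get $X_\sigma$. For $S\subseteq[n]$, write $q_S$, $y_S$, $z_S$ for the products of the corresponding variables over $S$, and $u_S$ for the sum $\sum_{i\in S}q_i(y_i^{-1}+z_i^{-1})$. The next formula was conjectured in \cite{DKM2}.

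\begin{theorem}[{\cite[Theorem~1.3]{ADKLM}}]\label{thm:cube}
We have $\htau_0(Q_n)=\prod_i(y_i+z_i)$, and for $1\le k\le n$,
\[
\htau_k(Q_n)=q_{[n]}^{\binom{n-1}{k-1}+\sum_{i=k}^{n-1}\binom{n-1}{i}\binom{i-1}{k-2}}
\prod_{\substack{S\subseteq[n]\\ \abs S>k}}(u_Sy_Sz_S)^{\binom{\abs S-2}{k-1}}.
\]
\end{theorem}

In \cite{ADKLM} these formulas are obtained from the weighted Laplacian spectra (quoted from \cite{DKM2} for the cube), using Theorem~\ref{thm:main} as a recurrence in $k$. A later proof by effective resistance \cite[Example~5.7]{DKLM} covers the case $k=r-1$ of Theorem~\ref{thm:color}. We evaluate each $\htau_k$ directly. Section~\ref{sec:disc} contains the one calculation required, and Sections~\ref{sec:color} and~\ref{sec:cube} apply it to the two families. The Euler characteristic form of the cube formula \cite[Theorem~1.4]{ADKLM} follows as Corollary~\ref{cor:euler}. No result from the papers above is assumed.

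\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. For integers $a,b$, the symbol $\binom ab$ means the coefficient of $x^b$ in the power series $(1+x)^a$. It vanishes for $b<0$, and Pascal's rule always holds. The $0\times0$ matrix has determinant $1$. We use the following standard consequence of the Smith normal form.
\begin{itemize}
\item[$(*)$] An integer matrix has zero kernel and finite cokernel if and only if it is square and nonsingular. The order of its cokernel is then the absolute value of its determinant.
\end{itemize}

Let $\Delta$ be as in Theorem~\ref{thm:main}. Homology is reduced and integral from now on. Let $C_k$ be the group of integral $k$-chains and $Z_k=\ker\bd_k$ the subgroup of cycles. The chain complex is augmented: $C_{-1}=Z_{-1}=\Zz$ is generated by the empty cell, which has weight $1$, and $C_{-2}=0$. The quotient $C_k/Z_k$ embeds in $C_{k-1}$, so it is free. Hence $Z_k$ is a direct summand of $C_k$.

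\begin{definition}\label{def:tree}
For $0\le k\le d$, a \emph{$k$-tree} of $\Delta$ is a subcomplex $\Upsilon$, consisting of the $(k-1)$-skeleton and some set of $k$-cells, such that $\HH_k(\Upsilon)=0$ and $\HH_{k-1}(\Upsilon)$ is finite. We put $\htau_{-1}=1$.
\end{definition}

Fix a $\Zz$-basis of each $Z_k$. Let $A_k$ be the matrix of the boundary map regarded as a map $C_k\to Z_{k-1}$, with columns indexed by the $k$-cells, and let $W_k=D_k^2$. For $k\le d$ the cokernel $\HH_{k-1}(\Delta)$ of $A_k$ is finite, so the rows of $A_k$ are linearly independent.

\section{Proof of the main formula}\label{sec:main}

We first write a tree count as a determinant. The argument is essentially Kalai's~\cite{Kalai}; the unweighted statement appears in this form in \cite[\S2.2]{KK}.

\begin{proposition}\label{prop:gram}
For $-1\le k\le d$, we have $\htau_k=\det(A_kW_kA_k^*)\ne0$.
\end{proposition}

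\begin{proof}
For $k=-1$ both sides are $1$. For $k\ge0$, let $\Upsilon$ consist of the $(k-1)$-skeleton and a set $T$ of $k$-cells. The submatrix $A_{k,T}$ with columns $T$ has kernel $\HH_k(\Upsilon)$ and cokernel $\HH_{k-1}(\Upsilon)$. By $(*)$, it follows that $\htau_k$ is the sum of $(\det A_{k,T})^2\prod_{\sigma\in T}X_\sigma$ over all $T$ for which $A_{k,T}$ is square. This is the Binet--Cauchy expansion of $\det(A_kW_kA_k^*)$. It is nonzero because $A_k$ has independent rows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Abbreviate $B=A_{k-1}$, $D=D_{k-1}$ and $W=D^2$. Let $R\colon C_{k-1}\to Z_{k-1}$ be a projection onto the summand $Z_{k-1}$, and form the integer matrix
\[
G=\begin{pmatrix}R\\ B\end{pmatrix}\colon\ C_{k-1}\longrightarrow Z_{k-1}\oplus Z_{k-2}.
\]
Since $R$ is the identity on $Z_{k-1}=\ker B$, the map $G$ is injective with image $Z_{k-1}\oplus\bd_{k-1}C_{k-1}$. Its cokernel is therefore the finite group $\HH_{k-2}(\Delta)$. By $(*)$, $G$ is square and $\abs{\det G}=\abs{\HH_{k-2}(\Delta)}$.

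The columns of $\bd_k$ are cycles, so $R\bd_k=A_k$ and $B\bd_k=0$. Thus, for an indeterminate $t$,
\begin{align*}
GD\,(\hat L_{k-1}+tI)\,DG^*
&=G\,(\bd_kW_k\bd_k^*+tW)\,G^*\\
&=\begin{pmatrix}A_kW_kA_k^*+tRWR^*&\ tRWB^*\\ tBWR^*&\ tBWB^*\end{pmatrix}.
\end{align*}
Let $m$ be the number of rows of $B$. If we divide the last $m$ rows by $t$ and then set $t=0$, we get a block triangular matrix with diagonal blocks $A_kW_kA_k^*$ and $BWB^*$. So taking determinants and using Proposition~\ref{prop:gram} gives
\[
\abs{\HH_{k-2}(\Delta)}^2\,X_{(k-1)}\,\det(\hat L_{k-1}+tI)=\htau_k\,\htau_{k-1}\,t^m+O(t^{m+1}),
\]
with $\htau_k\htau_{k-1}\neq0$. The lowest nonzero coefficient of $\det(\hat L_{k-1}+tI)$ is $\hat\pi_k$, and the theorem follows.
\end{proof}

\begin{remark}
Take $k=1$ for a graph with vertices $v_1,\dots,v_n$, and use the basis $v_i-v_n$ of $Z_0$. One may choose $R$ to delete the last coordinate, while $B$ is a row of ones. Then $G$ adds all the other rows to the last one. This is the textbook operation relating the reduced Laplacian to the eigenvalues \cite[\S5.6]{EC2}, and the proof above is its extension to cell complexes.
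\end{remark}

\section{Tree counts as discriminants}\label{sec:disc}

The remaining theorems are identities of rational functions, so we may take the weights to be positive real numbers. Give the real cochains the inner product in which the cells are orthogonal and $\norm\sigma^2=X_\sigma$, and write $\delta$ for the coboundary map. A \emph{lattice} is the $\Zz$-span of linearly independent vectors. Its \emph{discriminant} is the Gram determinant of any basis. Discriminants multiply over orthogonal direct sums.

The case of the next lemma with unit weights and $g=I$ is the description of the tree count by the cut lattice in~\cite{Cuts}.

\begin{lemma}\label{lem:disc}
Let $0\le k\le d$, and let $C^{k-1}$ be the group of integral $(k-1)$-cochains. Suppose $g$ acts by unipotent linear maps on the real cochains of dimensions $k-1$ and $k$, with $g\delta=\delta g$. Then $\delta(gC^{k-1})$ is a lattice of the same rank as $Z_{k-1}$, and
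\[
\htau_k=\disc\delta(gC^{k-1}).
\]
\end{lemma}

\begin{proof}
The coboundary $\delta\phi=\phi\circ\bd_k$ depends only on the restriction of $\phi$ to $Z_{k-1}$, and every homomorphism from this summand to $\Zz$ extends to $C_{k-1}$. So the rows of $A_k$ form a basis of $\delta C^{k-1}$, and Proposition~\ref{prop:gram} says that $\htau_k=\disc\delta C^{k-1}$. The map $g$ preserves the real span of this lattice. Being unipotent, it acts there with determinant $1$, and so preserves the discriminant.
\end{proof}

We will choose $g$ so that the cochain complex splits into orthogonal pieces, each a scaled copy of the cochain complex of a simplex.

\begin{definition}
Let $M$ be a finite ordered set, and let $c$ and $u_i$ ($i\in M$) be positive numbers. A \emph{block} on $M$ with these parameters is an orthogonal family of cochains $(b_F)_{F\subseteq M}$ such that
\[
\norm{b_F}^2=c\prod_{i\in F}u_i,\qquad
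\delta b_F=\sum_{i\in M\sm F}(-1)^{\abs{\{h\in F\,:\,h<i\}}}\,b_{F\cup i}.
\]
\end{definition}

The following calculation amounts to Kalai's weighted count for a simplex~\cite{Kalai}.

\begin{lemma}\label{lem:block}
In a block, let $m=\abs M$, $\lambda=\sum_iu_i$ and $0\le j<m$. The cochains $\delta b_F$ with $\abs F=j$ generate a lattice of rank $\binom{m-1}{j}$ and discriminant
\[
(c\lambda)^{\binom{m-1}{j}}\Big(\lambda^{-1}\prod_{i\in M}u_i\Big)^{\binom{m-2}{j-1}}.
\]
When $m=1$ the second base is $1$, so its exponent is immaterial.
\end{lemma}

\begin{proof}
Take $M=[m]$ and orthogonal vectors $e_1,\dots,e_m$ with $\norm{e_i}^2=u_i$. Identify $b_F$ with the exterior product $e_F=\bigwedge_{i\in F}e_i$. Then $\delta$ is left multiplication by $\omega=e_1+\dots+e_m$, and the inner product is $c$ times the usual one on the exterior algebra. Since $\omega,e_1,\dots,e_{m-1}$ is a $\Zz$-basis of $\bigoplus_i\Zz e_i$, our lattice has the basis $\omega\wedge e_F$, where $F\subseteq[m-1]$ and $\abs F=j$.

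Gram--Schmidt (always without normalization) turns $\omega,e_1,\dots,e_{m-1}$ into orthogonal vectors $\omega,f_1,\dots,f_{m-1}$. It preserves Gram determinants, so $\lambda\prod_i\norm{f_i}^2=\prod_iu_i$. The vectors $\omega\wedge f_F$ arise from the $\omega\wedge e_F$ by a unitriangular matrix, if the sets $F$ are ordered by their sums. They are orthogonal, with squared norms $c\lambda\prod_{i\in F}\norm{f_i}^2$. Multiply these over $F$, noting that each $i\in[m-1]$ lies in $\binom{m-2}{j-1}$ of the sets.
\end{proof}

\section{Complete colorful complexes}\label{sec:color}

As in \cite{DR,ADKLM}, we regard a join as a tensor product. Orient faces by increasing color and grade them by their number of vertices. The augmented real cochain complex of $\Delta_{n_1,\dots,n_r}$ is then the tensor product of the complexes
\[
\Rr\xrightarrow{\ \delta\ }\Rr^{V_q},\qquad \delta1=\omega_q:=\sum_{v\in V_q}v,
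\]
with the usual sign rule. This identification respects integral cochains and inner products.

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Let $V_q'$ be $V_q$ with one vertex removed. Then $\omega_q$ followed by the elements of $V_q'$ is a basis of $\Zz^{V_q}$. Gram--Schmidt keeps $\omega_q$ and replaces each $v\in V_q'$ by a vector $f_v$, where
\begin{equation}\label{eq:norms}
\norm{\omega_q}^2=S_q,\qquad\prod_{v\in V_q'}\norm{f_v}^2=P_q/S_q.
\end{equation}
The map that fixes $1$ and $\omega_q$ and sends $v\mapsto f_v$ is unitriangular and commutes with $\delta$. Hence the tensor product $g$ of these maps satisfies the hypotheses of Lemma~\ref{lem:disc}.

The image under $g$ of the integral cochains has an orthogonal basis, consisting of the tensors whose $q$-th factor is $1$, $\omega_q$ or some $f_v$. Group these tensors by the set $\rho$ of vertices $v$ for which $f_v$ occurs, and let $J$ be the set of colors in $\rho$. Since $\delta f_v=0$, each group is a block on $[r]\sm J$ with $u_q=S_q$ and $c=c_\rho:=\prod_{v\in\rho}\norm{f_v}^2$. (To get the required signs, give each tensor the sign incurred by moving its factors $f_v$ to the right of its factors $\omega_q$.)

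Put
\[
N_J=\prod_{t\in J}(n_t-1),\qquad \lambda_J=\sum_{q\notin J}S_q,\qquad a_J=\binom{r-2-\abs J}{k-1-\abs J}.
\]
There are $N_J$ blocks for each $J$. A $(k-1)$-face has $k$ vertices, so we apply Lemma~\ref{lem:block} with $m=r-\abs J$ and $j=k-\abs J$ to obtain
\[
\htau_k=\prod_{\abs J\le k}\ \prod_{\rho\text{ with colors }J}
(c_\rho\lambda_J)^{\binom{r-1-\abs J}{k-\abs J}}\Big(\lambda_J^{-1}\prod_{q\notin J}S_q\Big)^{a_J}.
\]
By Pascal's rule, $\lambda_J$ has the exponent $N_J\binom{r-2-\abs J}{k-\abs J}$ stated in the theorem.

For the remaining factors, \eqref{eq:norms} gives $\prod_\rho c_\rho=\prod_{q\in J}(P_q/S_q)^{N_{J\sm q}}$, and we have $\binom{r-1-\abs J}{k-\abs J}=a_{J\sm q}$ for $q\in J$. As $a_J=0$ for $\abs J\ge k$, the factors $P_q/S_q$ and $S_q$ occur with the same total exponent $\sum_{J\not\ni q}N_Ja_J$, and combine to that power of $P_q$. This exponent is the coefficient of $x^{k-1}$ in
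\[
\sum_{J\subseteq[r]\sm q}N_J\,x^{\abs J}(1+x)^{r-2-\abs J}=\frac1{1+x}\prod_{t\ne q}(1+n_tx),
\]
which is $E_{k,q}$.
\end{proof}

\begin{example}
For the octahedron $\Delta_{2,2,2}$ and $k=2$, write $P=P_1P_2P_3$ and $S=S_1S_2S_3$. The blocks with $\abs J=0,1,2$ contribute $S$, $PS$ and $P^2/S$ respectively, so $\htau_2=P^3S$.
\end{example}

\section{Hypercubes}\label{sec:cube}

The unaugmented cochain complex of $Q_n$, with its inner product, is the tensor product of those of $n$ intervals, as in~\cite{DKM2}. On functions of the vertices, the orthogonalization below yields the familiar biased Fourier--Walsh basis.

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
The $0$-trees are the vertices, which settles $k=0$. Let $k\ge1$, and put $s_i=y_i+z_i$ and $u_i=q_is_i/(y_iz_i)$, so that $u_S=\sum_{i\in S}u_i$.

The integral cochains of the $i$-th interval have a basis consisting of the constant function $1$, the coordinate function $t_i$, and the edge $e_i=\delta t_i$. Replace $t_i$ by $f_i=t_i-z_i/s_i$. This substitution is unitriangular, and it commutes with $\delta$ because $\delta1=0$. So Lemma~\ref{lem:disc} applies to the tensor product $g$ of these substitutions. The vectors $1,f_i,e_i$ are orthogonal, with
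\[
\norm1^2=s_i,\qquad\norm{f_i}^2=y_iz_i/s_i,\qquad\norm{e_i}^2=q_i=u_i\norm{f_i}^2.
\]
For $F\subseteq S\subseteq[n]$, take the tensor with $i$-th factor $e_i$ for $i\in F$, $f_i$ for $i\in S\sm F$, and $1$ otherwise. These tensors are an orthogonal basis for the image under $g$ of the integral cochains. For fixed $S$ they form a block on $S$, with parameters $u_i$ and
\[
c=\prod_{i\in S}\frac{y_iz_i}{s_i}\prod_{i\notin S}s_i.
\]

Only the blocks with $\abs S\ge k$ contain $k$-cochains. For these, define
\[
(\alpha_S,\beta_S)=\begin{cases}(1,0)&\text{if }\abs S=k,\\[2pt]
\Big(\binom{\abs S-2}{k-2},\binom{\abs S-2}{k-1}\Big)&\text{if }\abs S>k.\end{cases}
\]
Then $\alpha_S+\beta_S=\binom{\abs S-1}{k-1}$, which equals $\beta_{S\cup i}$ for any $i\notin S$. In Lemma~\ref{lem:block} with $j=k-1$, the two exponents may be taken to be $\alpha_S+\beta_S$ and $\alpha_S$. Thus the block on $S$ contributes
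\[
c^{\alpha_S+\beta_S}\,u_S^{\beta_S}\prod_{i\in S}u_i^{\alpha_S}
=q_S^{\alpha_S}\,(u_Sy_Sz_S)^{\beta_S}\prod_{i\in S}s_i^{-\beta_S}\prod_{i\notin S}s_i^{\beta_{S\cup i}}.
\]
In the product over all $S$, the powers of $s_i$ cancel: pair each $S\not\ni i$ with $S\cup i$, and note that the unpaired sets have size $k$ and so $\beta_S=0$. Finally, the exponent of each variable $q_h$ is
\[
\sum_{S\ni h,\ \abs S\ge k}\alpha_S=\binom{n-1}{k-1}+\sum_{i=k}^{n-1}\binom{n-1}{i}\binom{i-1}{k-2}.\qedhere
\]
\end{proof}

\begin{remark}
In \cite{ADKLM} the exponent of $q_{[n]}$ is written as a single sum starting at $i=k-1$, and $k=0$ is included in the general formula. That paper uses a different convention for binomial coefficients, in which $\binom{-1}{-1}=1$ and $\binom{-1}{-2}=-1$. With it, the term $i=k-1$ is our $\binom{n-1}{k-1}$, and the formula at $k=0$ reads $q_{[n]}^{-1}\prod_iq_i(y_i+z_i)$. So the two statements agree.
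\end{remark}

Counting ranks in the same decomposition identifies the exponents as reduced Euler characteristics of the skeleta $Q_{n-1}^{(j)}$.

\begin{corollary}[{\cite[Theorem~1.4]{ADKLM}}]\label{cor:euler}
For $1\le k\le n$,
\[
\htau_k(Q_n)=q_{[n]}^{\abs{\tilde\chi(Q_{n-1}^{(k-2)})}}\,(y_{[n]}z_{[n]})^{\abs{\tilde\chi(Q_{n-1}^{(k-1)})}}
\prod_{\substack{S\subseteq[n]\\ \abs S>k}}u_S^{\binom{\abs S-2}{k-1}}.
\]
\end{corollary}

\begin{proof}
The cube is contractible, so the homology of $Q_n^{(k-1)}$ is concentrated in dimension $k-1$, where it is $Z_{k-1}$. Comparing the ranks in Lemmas~\ref{lem:disc} and~\ref{lem:block} gives
\[
\abs{\tilde\chi(Q_n^{(k-1)})}=\sum_{i=k}^n\binom ni\binom{i-1}{k-1}
\]
for $1\le k\le n$. For $k=n+1$ both sides vanish. With $(n-1,k)$ in place of $(n,k)$, the sum is $\sum_{S\ni h}\beta_S$, the exponent of $y_hz_h$ in Theorem~\ref{thm:cube}. With $(n-1,k-1)$ and $k\ge2$, it is the exponent of $q_{[n]}$. For $k=1$ the latter exponent is $1=\abs{\tilde\chi(Q_{n-1}^{(-1)})}$.
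\end{proof}

\end{document}
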